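# The small mass limit for long time statistics of stochastic damped wave equations with arbitrary polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a damped wave equation with mass $m$, additive Gaussian noise and a dissipative nonlinearity of growth $\lambda$ on a bounded domain of $\mathbb R^d$. We treat every $d$ and every $\lambda$, including the energy-supercritical range. The laws of finite energy solutions stay within $O(\sqrt m)$ of those of the limiting reaction–diffusion equation, in the 1-Wasserstein distance, on the whole time axis. For $C^2$ nonlinearities, their long time statistics lie within $O(m)$ of its invariant measure. Both rates are optimal. We also prove exponential mixing at a rate independent of the mass for $\lambda\le3$ when $d=3$ and for $\lambda<5$ when $d=2$. In these dimensions, the earlier results required $\lambda<2$ and gave no rate in $m$.

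## 1. Introduction

Let $\mathcal O\subset\mathbb R^d$, $d\ge1$, be a smooth bounded domain. We study the Dirichlet problem
$$m\,\partial_{tt}u^m+\partial_tu^m=\Delta u^m+\varphi(u^m)+Q\,\partial_tw, \tag{1.1}$$
where $w$ is a cylindrical Wiener process on $L^2(\mathcal O)$ and $\varphi$ behaves like $-|x|^{\lambda-1}x$ at infinity. Its formal limit as $m\to0$ is
$$\partial_tu^0=\Delta u^0+\varphi(u^0)+Q\,\partial_tw. \tag{1.2}$$

On bounded time intervals, this Smoluchowski–Kramers approximation goes back to Cerrai and Freidlin [4]. Cerrai and Glatt-Holtz [5] proved convergence of the invariant measures for Lipschitz $\varphi$, and for $\lambda<3$ when $d=1$. See [6] for state dependent friction. For $d=2,3$ and $\lambda<2$, Nguyen [13] proved geometric ergodicity uniformly in $m$, convergence of the invariant measures, and convergence on $[0,\infty)$ for data bounded in $H^2\times H^1$. His range excludes the Allen–Cahn nonlinearity $x-x^3$.

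Rates have been obtained for Lipschitz coefficients. Bréhier and Lei [1] reach orders up to $\sqrt m$ on bounded time intervals. For invariant measures in finite dimensions, with multiplicative noise, Liu, Liu and Xu [10] obtain $\sqrt m\,|\log m|$. At a fixed mass, exponential mixing is due to Martirosyan [11] for $d=3$, $\lambda<3$, and to Liu and Lu [9] for the cubic equation on the torus with highly degenerate noise.

Our contributions are as follows.

- The two small mass theorems of [13] hold for **all $d$ and all $\lambda$**, for finite energy data, with the optimal rates $m$ and $\sqrt m$ (Theorems 2.7 and 2.8).
- Mass-uniform geometric ergodicity holds for $d=3$, $\lambda\le3$ and for $d=2$, $\lambda<5$ (Theorem 2.5).
- For $d\le2$ and small mass, the invariant measure is unique for every $\lambda$ (Proposition 2.6).

Outside the range of Theorem 2.5 we do not prove an exact mixing rate at fixed mass. There we obtain exponential convergence up to an error $O(m)$.

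The argument in [13] rests on $H^2$ bounds for $u^m$, and we do not use such bounds. We compare $u^m$ with a parabolic process whose low modes are steered towards it, and monotonicity absorbs every term containing high powers of $u^m$. A corrector and a deterministic time change then give the order $m$. For mixing, a multiplier supported on the large values of $u^m$ controls the times at which nearby solutions can separate.

Several ideas are borrowed. Relative energies for supercritical wave equations appear in Struwe [14], and Zelik [16] studied the deterministic supercritical problem with small mass. Low mode feedback with Girsanov's theorem is used as in [3, 7], and the weak Harris theorem is from [8]. Exploiting the mixing of the limit equation follows [5, 13].

Section 2 states the results and Section 3 collects a priori estimates. Section 4 proves the small mass limits, which Section 5 uses to prove ergodicity. The appendices treat existence of solutions, coupling tools and equation (1.2).

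## 2. Assumptions and main results

### 2.1. Functional setting

Let $H=L^2(\mathcal O)$, with norm $\|\cdot\|$. We write $\langle\cdot,\cdot\rangle$ for its inner product and for dualities. Let $A$ be the Dirichlet realization of $-\Delta$, with eigenpairs $(\alpha_k,e_k)$, and let $H^r=\mathrm{Dom}(A^{r/2})$, with norm $\|\cdot\|_r$. On $\mathcal H^1=H^1\times H$ we use the norm
$$|U|_m^2=\|u\|^2+m\|u\|_1^2+m^2\|v\|^2,\qquad U=(u,v).$$
For a cost $\mathsf d$, let $\mathcal W_{\mathsf d}(\mu,\nu)$ be the infimum of $\mathbb E\,\mathsf d$ over couplings of $\mu$ and $\nu$. We write $\mathcal W$ and $\mathcal W_m$ for the costs $\|u-\tilde u\|$ and $|U-\tilde U|_m$.

Throughout, $m\le m_0$ with $m_0$ small. The positive constants $m_0,c,C,K$, and those implicit in $\asymp$, depend only on $\mathcal O,\varphi,Q$ unless indicated.

### 2.2. Main assumptions

**Assumption 2.1.** $\varphi\in C^1(\mathbb R)$, $\varphi(0)=0$, and for some $\lambda\ge1$, $a\ge0$ and $a_1,a_2,a_3>0$,
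$$|\varphi'(x)|\le a_1(1+|x|^{\lambda-1}),\qquad x\varphi(x)\le a_3-a_2|x|^{\lambda+1},\qquad \varphi'(x)\le a .$$

For the rate $m$, and only there, we also require
$$\varphi\in C^2(\mathbb R),\quad\text{with }\varphi''\text{ of at most polynomial growth.} \tag{2.1}$$

**Assumption 2.2.** $Q$ is Hilbert–Schmidt from $H$ to $H^s$ for some $s\ge2$ with $s>1+d/2$. Its range contains every $e_k$ with $\alpha_k\le a$.

Let $\Pi$ be the projection onto these finitely many modes, and let $\alpha_*=\min\{\alpha_k:\alpha_k>a\}$. We fix a bounded operator $Q^{-1}\Pi$ with $QQ^{-1}\Pi=\Pi$.

**Remark 2.3.** The hypotheses of [13] imply Assumptions 2.1 and 2.2, with $s=3$. Both assumptions are in force from now on.

Choose $\Phi$ with $\Phi'=-\varphi$ and $\Phi\asymp1+|x|^{\lambda+1}$. Set $X=H^1\cap L^{\lambda+1}$ and
$$b(u)=-Au+\varphi(u),\qquad F(u)=\tfrac12\|u\|_1^2+\int_{\mathcal O}\Phi(u),\qquad \mathcal E(U)=\tfrac m2\|v\|^2+F(u),$$
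$$V_m(U)=\tfrac12\|u\|^2+m\langle u,v\rangle+2m\,\mathcal E(U).$$
The inequality
$$\tfrac12\|f\|^2+\langle f,h\rangle+\|h\|^2\ge\tfrac18\|f\|^2+\tfrac13\|h\|^2 \tag{2.2}$$
shows that $V_m\asymp\|u\|^2+m\mathcal E$. In particular, $|U|_m^2\le CV_m\le C\mathcal E$.

For large $\lambda$, the energy identity is not known for (1.1), so we work with an inequality. We write $d\Psi\preceq\zeta\,dt+dN$ if, almost surely,
$$e^{\gamma t}\Psi(t)\le\Psi(0)+\int_0^te^{\gamma r}\big[(\gamma\Psi+\zeta)\,dr+dN\big]\qquad\text{for all }t\ge0,\ \gamma\in[0,1].$$
When $N=0$ we write $\Psi'\preceq\zeta$. Such relations can be added to each other and to exact differential identities. Let $\eta$ solve
$$m\,d\eta=-\eta\,dt+Q\,dw,\qquad\eta(0)=0 .$$

**Definition 2.4.** An *energy solution* with datum $U_0=(u_0,v_0)\in X\times H$ is an adapted process $U=(u,v)$, on some stochastic basis carrying $w$, with weakly continuous paths in $X\times H$ and $U(0)=U_0$, such that $\bar v=v-\eta$ and $\bar{\mathcal E}=\mathcal E(u,\bar v)$ satisfy
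$$u'=\bar v+\eta,\qquad m\bar v'+\bar v=b(u)\ \text{ in }X^*,\qquad \bar{\mathcal E}'\preceq-\|\bar v\|^2-\langle b(u),\eta\rangle. \tag{2.3}$$

Any solution obeying the energy identity qualifies. Energy solutions exist for all $d$ and $\lambda$ (Appendix A).

If $d\le2$, or if $d=3$ and $\lambda\le3$, then $\varphi:H^1\to H$ is locally Lipschitz and the classical theory applies. The solution is unique, is continuous in $\mathcal H^1$, obeys the energy identity, and depends continuously on $U_0$ and on the path of $Qw$. It defines a Feller semigroup $P^m_t$.

Equation (1.2) is well posed in $H$ by monotonicity. Its semigroup $P^0_t$ has a unique invariant measure $\nu^0$ (Appendix C).

### 2.3. Uniform geometric ergodicity

**Theorem 2.5.** *Let $d=3$ and $\lambda\le3$, or let $d=2$ and $\lambda<5$. For $m\le m_0$, the semigroup $P^m_t$ has a unique invariant probability measure $\nu^m$, and*
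$$\mathcal W_m\big(P^m_t(U,\cdot),\nu^m\big)\le C\,(1+V_m(U))\,e^{-ct},\qquad t\ge0,\ U\in\mathcal H^1. \tag{2.4}$$
*Moreover, there are continuous functions $J_m\asymp1+\|u\|^2+\sqrt m\,\mathcal E$, and constants $\alpha,\beta,N,T^*>0$ independent of $m$, such that with*
$$\mathcal V=e^{\beta J_m},\qquad \mathsf d(U,\tilde U)=1\wedge N|U-\tilde U|_m^\alpha\,\mathcal V(U)\mathcal V(\tilde U),\qquad \tilde{\mathsf d}^{\,2}=\mathsf d\cdot\big(1+\mathcal V(U)+\mathcal V(\tilde U)\big),$$
*all probability measures $\nu_1,\nu_2$ satisfy*
$$\mathcal W_{\tilde{\mathsf d}}\big((P^m_{T^*})^*\nu_1,(P^m_{T^*})^*\nu_2\big)\le\tfrac12\mathcal W_{\tilde{\mathsf d}}(\nu_1,\nu_2). \tag{2.5}$$

The cost $\tilde{\mathsf d}$ is of the type used in [3, 9]. It has a Hölder exponent and a heavier weight than the cost in [13, Theorem 2.5].

**Proposition 2.6.** *If $d\le2$, then for every $\lambda\ge1$ and $m\le m_0$ the semigroup $P^m_t$ has exactly one invariant probability measure.*

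### 2.4. Small mass limits

In this subsection $d\ge1$ and $\lambda\ge1$ are arbitrary, and $(u^m,v^m)$ is any energy solution with datum $U_0$.

**Theorem 2.7.** *If (2.1) holds, then for all $t\ge0$,*
$$\mathcal W\big(\mathrm{Law}\,u^m(t),\nu^0\big)\le Cm+C\,(1+V_m(U_0))\,e^{-ct}.$$

**Theorem 2.8.** *Let $u^0$ solve (1.2) with $u^0(0)=u_0$. Then for all $t\ge0$,*
$$\mathcal W\big(\mathrm{Law}\,u^m(t),\mathrm{Law}\,u^0(t)\big)\le C\sqrt m\,\Big(1+(1+\mathcal E(U_0))^Ke^{-ct}\Big).$$

**Corollary 2.9.** *Let $\mu^m$ be the first marginal of an invariant probability measure of a Markov family of energy solutions. Alternatively, let $\mu^m$ be a weak limit point of $T^{-1}\int_0^T\mathrm{Law}\,u^m(t)\,dt$ as $T\to\infty$. Then $\mathcal W(\mu^m,\nu^0)\le C\sqrt m$. Under (2.1),*
$$\mathcal W(\mu^m,\nu^0)\le Cm .$$

**Proposition 2.10.** *If $Q\neq0$ and $U_0=0$, the left side in Theorem 2.8 is at least $c\sqrt m$ at time $t=m$. There are admissible $\varphi,Q$ satisfying (2.1) for which $\mathcal W(\mu^m,\nu^0)\ge cm$.*

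The distance in [13, Theorems 2.6 and 2.7] is at most $C\mathcal W^{1/2}$ on the measures considered there, by Cauchy–Schwarz and the exponential moments of Lemma 3.2. Those two theorems are therefore special cases of the above.

## 3. A priori estimates

For real $x\ne y$, put $\ell(x,y)=a-\frac{\varphi(x)-\varphi(y)}{x-y}\ge0$, and put $\ell(x,x)=0$. For $x,y\in X$ and $z=x-y$, define
$$D(x,y)=\|z\|_1^2+\int_{\mathcal O}\ell(x,y)z^2 .$$

**Lemma 3.1.** *With $c_0=1-a/\alpha_*$, $D=D(x,y)$, $h\in X$ and $\varepsilon>0$,*
$$\langle b(x)-b(y),z\rangle=-D+a\|z\|^2,\qquad\langle b(x)-b(y)-\alpha_*\Pi z,z\rangle\le-c_0D, \tag{3.1}$$
$$F(x)\le C(D+F(y)),\qquad-\tfrac a2\|z\|^2\le F(x)-F(y)+\langle b(y),z\rangle\le D, \tag{3.2}$$
$$|\langle b(x)-b(y),h\rangle|\le\varepsilon D+C_\varepsilon\|h\|_1^2+C_\varepsilon\int h^2(1+|y|+|h|)^{\lambda-1}. \tag{3.3}$$
*Under (2.1), the remainder $\varrho(x,y)=\varphi(x)-\varphi(y)-\varphi'(y)z$ satisfies*
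$$\int|\varrho(x,y)h|\le\varepsilon D+C_\varepsilon\int h^4(1+|y|+|h|)^K. \tag{3.4}$$

*Proof.* The identity in (3.1) is the definition of $D$. The inequality holds because $\alpha_k-a\ge c_0\alpha_k$ when $\alpha_k>a$, and $\alpha_k+\alpha_*-a\ge\alpha_k$ for all $k$.

For the first bound in (3.2), apply Young's inequality to
$$a_2|x|^{\lambda+1}-a_3\le-x\varphi(x)=(\ell-a)z^2-z\varphi(y)-y\varphi(x).$$
The other two bounds follow from the convexity of $\Phi(x)+\frac a2x^2$.

For (3.3) we argue pointwise, using $|\varphi(x)-\varphi(y)|\le(\ell+a)|z|$. Where $|z|\ge(1+a)|h|/\varepsilon$, we have $|h||\varphi(x)-\varphi(y)|\le\varepsilon(1+\ell)z^2$. Elsewhere, the bound on $\varphi'$ gives $C_\varepsilon h^2(1+|y|+|h|)^{\lambda-1}$. Since $\int(1+\ell)z^2\le CD$, the claim follows after renaming $\varepsilon$.

For (3.4), Taylor's formula for $|z|\le1$ and the preceding bound for $|z|>1$ give
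$$|\varrho|\le L(1+\ell)\min(z^2,|z|),\qquad L=C(1+|y|)^K.$$
Put $\rho=L|h|/\varepsilon$. If $\rho\le\max(1,|z|)$, then $|\varrho h|\le\varepsilon(1+\ell)z^2$. Otherwise $\rho>1$ and $|z|<\rho$, so $|\varrho h|\le C_\varepsilon\rho^4(1+|y|+\rho)^{\lambda-1}$. ∎

Below, $\gamma>0$ is a sufficiently small constant and $I\zeta(t)=\int_0^te^{-\gamma(t-r)}\zeta(r)\,dr$. By definition,
$$\Psi'\preceq-\gamma\Psi-\zeta_1+\zeta_2\quad\Longrightarrow\quad\Psi+I\zeta_1\le e^{-\gamma t}\Psi(0)+I\zeta_2. \tag{3.5}$$
We use the product rule for $\langle\bar v,f\rangle$ whenever $f\in L^2_{\rm loc}(X)\cap H^1_{\rm loc}(H)$, which is justified by mollifying in time.

**Lemma 3.2.** *Suppose that $d\Psi\preceq(C-c\zeta)\,dt+dN$, where $0\le\Psi\le C\zeta$ and $N$ is a continuous local martingale with $d\langle N\rangle\le C\zeta\,dt$. Then, for all small $\beta>0$,*
$$\mathbb Ee^{\beta\Psi(t)}\le C\exp\big(\beta e^{-\gamma t}\Psi(0)\big),\qquad\mathbb E\exp\Big(\frac{c\beta}2\int_0^t\zeta\Big)\le e^{\beta\Psi(0)+C\beta t}. \tag{3.6}$$
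*In particular,*
$$\mathbb E\Psi(t)^p\le C_p\big(1+e^{-p\gamma t}\Psi(0)^p\big),\qquad\mathbb E\int_0^t\zeta\le C(\Psi(0)+t).$$
*The hypotheses hold for $(\Psi,\zeta)=(V_m(U),\mathcal E(U))$ and for $(\Psi,\zeta)=(\|u^0\|^2,F(u^0))$.*

*Proof.* Fix $t$ and put $M=\beta\int_0^{\cdot}e^{-\gamma(t-r)}dN$. For small $\beta$ and $\gamma$, the term $-c\zeta$ absorbs both $\gamma\Psi$ and the quadratic variation, so
$$\beta\Psi(t)\le\beta e^{-\gamma t}\Psi(0)+C+M(t)-\tfrac12\langle M\rangle(t).$$
The exponential of $M-\frac12\langle M\rangle$ is a supermartingale, which gives the first bound. The second is proved in the same way with $\gamma=0$.

Adding to (2.3) the Itô differential of $m\langle\bar v,\eta\rangle+\frac m2\|\eta\|^2$ yields
$$d\mathcal E\preceq\big(\tfrac1{2m}\mathrm{Tr}\,QQ^*-\|v\|^2\big)dt+\langle v,Q\,dw\rangle. \tag{3.7}$$
Consequently,
$$dV_m\preceq\big(\mathrm{Tr}\,QQ^*-m\|v\|^2+\langle b(u),u\rangle\big)dt+\langle2mv+u,Q\,dw\rangle .$$
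Since $\langle b(u),u\rangle\le C-cF(u)$, the hypotheses hold. For $u^0$, apply Itô's formula directly. ∎

Given an energy solution, we define the **comparison process** $y$, pathwise, by
$$y'=b(y)+g+\eta,\qquad g=\alpha_*\Pi z,\qquad z=u-y. \tag{3.8}$$
We put $\omega=b(y)+g$, so that $z'=\bar v-\omega$. We consider two cases.

- **Case I:** $y(0)=u_0$ and $R=1+\mathcal E(U_0)$.
- **Case II:** (2.1) holds, $y(0)=0$ and $R=1+V_m(U_0)$.

Equation (3.8) is a forced gradient flow of a semiconvex functional. By [2, Chapter III], it has a unique solution $y\in H^1_{\rm loc}(H)\cap L^\infty_{\rm loc}(X)$, which is adapted, and $F(y)'=-\langle b(y),y'\rangle$.

From now on, $\xi$ denotes a nonnegative process, changing from line to line, such that for every $p\ge1$
$$\mathbb E\,\xi(t)^p\le C_p\big(1+R^{K_p}e^{-c_pt}\big),$$
with constants independent of $m$ and of the solution. This class is closed under sums, products, positive powers, and convolution with $e^{-ct}$ or $t^{-1/2}e^{-ct}$. By Lemma 3.2, $\|u\|\le\xi$.

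Let $\Gamma'+A\Gamma=\eta$ with $\Gamma(0)=0$. Then $\Gamma$ is the time convolution of $m^{-1}e^{-t/m}$ with $\int_0^te^{-(t-r)A}Q\,dw$. Itô's isometry and Gaussianity give
$$\sqrt m\,\|\eta\|_s+\|\Gamma\|_{s+1}\le\xi. \tag{3.9}$$
Recall that $H^{s-1}\subset L^\infty$.

**Lemma 3.3.** *In both cases, $\|y\|+\|g\|_r\le\xi$ for each fixed $r$. In Case I,*
$$F(y)+I\|b(y)\|^2\le\xi. \tag{3.10}$$
*In Case II, for each $p<\infty$,*
$$\|y\|_{L^\infty}+\|b(y)\|_{L^p}+\|b(y)\|_1\le\xi,\qquad I\|\omega'\|^2\le\xi/m+CI\|z'\|^2. \tag{3.11}$$

*Proof.* The function $Y=y-\Gamma$ solves $Y'+AY=f$ with $f=\varphi(y)+g$. Assumption 2.1 gives, pointwise,
$$Y\varphi(Y+\Gamma)\le-c|Y|^{\lambda+1}+C(1+|\Gamma|)^{\lambda+1}.$$
Also $\langle g,Y\rangle\le C\|u-\Gamma\|^2$. Testing with $Y$ therefore gives $\|Y\|\le\xi$. This bounds $g$, since $\Pi$ has finite rank. Testing with $|Y|^{p-2}Y$, after the usual truncation, gives
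$$\tfrac d{dt}\|Y\|_{L^p}^p+c\|Y\|_{L^{p+\lambda-1}}^{p+\lambda-1}\le\xi. \tag{3.12}$$

In Case I, take $p=\lambda+1$ to get $\|y\|_{L^{\lambda+1}}+I\|\varphi(y)\|^2\le\xi$. Then (3.10) follows from $\frac d{dt}\|Y\|_1^2+\|AY\|^2\le\|f\|^2$ and (3.9).

In Case II, $Y(0)=0$, so (3.12) gives $\|f\|_{L^p}\le\xi$ for all finite $p$. The semigroup $e^{-tA}$ has norm at most $Ct^{-1/2}e^{-ct}$ as a map $L^p\to W_0^{1,p}$, $W^{1,p}_0\to W^{2,p}$ and $H^2\to H^3$. We apply these bounds in turn.

- The first gives $\|y\|_{W^{1,p}}\le\xi$, and hence $\|y\|_{L^\infty}+\|f\|_{W^{1,p}}\le\xi$.
- The second gives $\|Ay\|_{L^p}\le\xi$. Since $\Delta\varphi(y)=\varphi'(y)\Delta y+\varphi''(y)|\nabla y|^2$, it follows that $\|f\|_2\le\xi$.
- The third gives $\|y\|_3\le\xi$.

This proves the first part of (3.11). Finally,
$$\omega'+A\omega=f_1:=-A\eta+\varphi'(y)y'+\alpha_*\Pi z',\qquad\omega(0)=\alpha_*\Pi u_0 .$$
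Since $y'=\omega+\eta$, we have $\|f_1\|^2\le\xi/m+C\|z'\|^2$. The second part follows from (3.5) and the identity $\|f_1\|^2=\|\omega'\|^2+\|A\omega\|^2+\frac d{dt}\|\omega\|_1^2$. ∎

## 4. Small mass limit

The proofs have two ingredients. The first says that $y$ follows $u$ for all time.

**Proposition 4.1.** *Let $D=D(u,y)$. In Case I,*
$$\|z\|^2+ID\le m\,\xi,\qquad\mathcal E(U)\le\xi. \tag{4.1}$$
*In Case II,*
$$\|z\|^2\le m^2\xi+CRe^{-\gamma t}. \tag{4.2}$$

The second compares $y$ with (1.2) on unit time intervals. Fix $T>0$, and for $t\in[0,T]$ let
$$\kappa(t)=1\ \text{ in Case I},\qquad\kappa(t)=1-e^{-(T-t)/m}\ \text{ in Case II}.$$
In both cases $m\kappa'=\kappa-1$. Hence $\hat y=y+m\kappa\eta$ satisfies
$$d\hat y=(b(y)+g)\,dt+\kappa\,Q\,dw .$$
Let $t_k=k\wedge T$ for $0\le k\le\lceil T\rceil$. On $[t_{k-1},t_k]$, let $x_k$ solve
$$dx_k=\kappa^2b(x_k)\,dt+\kappa\,Q\,dw,\qquad x_k(t_{k-1})=\hat y(t_{k-1}).$$
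This is equation (1.2) run with the deterministic clock $\int\kappa^2dt$. Put $\delta_k^2=\mathbb E\|\hat y(t_k)-x_k(t_k)\|^2$.

**Proposition 4.2.** *Uniformly in $T$, we have $\delta_k\le C\sqrt m\,(1+R^Ke^{-ct_k})$ in Case I, and $\delta_k\le C(m+R^Ke^{-ct_k})$ in Case II.*

### 4.1. Proofs of Theorems 2.7 and 2.8

Let $f$ be 1-Lipschitz on $H$, and put $\sigma(t)=\int_t^T\kappa^2\ge T-t-2m$. The Markov property of $x_k$ gives
$$\mathbb Ef(\hat y(T))-P^0_{\sigma(0)}f(y(0))=\sum_k\mathbb E\Big[P^0_{\sigma(t_k)}f(\hat y(t_k))-P^0_{\sigma(t_k)}f(x_k(t_k))\Big].$$
By (C.2), Cauchy–Schwarz and $\|\hat y\|\le\xi$, the right side is bounded in absolute value by
$$C\sum_ke^{-c(T-t_k)}\big[\delta_k(1+R^Ke^{-ct_k})+\delta_k^2\big]. \tag{4.3}$$

In Case I, (4.3) is at most $C\sqrt m(1+R^Ke^{-cT})$. Moreover $\sigma(0)=T$, $y(0)=u_0$, and $\|u-\hat y\|\le\sqrt m\,\xi$ by (4.1) and (3.9). Kantorovich duality gives Theorem 2.8.

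In Case II, (4.3) is at most $C(m+R^Ke^{-cT})$. Now $\hat y(T)=y(T)$ because $\kappa(T)=0$, and $|P^0_{\sigma(0)}f(0)-\nu^0(f)|\le Ce^{-cT}$ by (C.1). Together with (4.2), this gives
$$\mathcal W(\mathrm{Law}\,u(T),\nu^0)\le Cm+CR^Ke^{-cT}.$$
The left side is also at most $CR^{1/2}$ by Lemma 3.2. Since $\min(R^Ke^{-cT},R^{1/2})\le Re^{-c'T}$ for some $c'>0$, Theorem 2.7 follows. ∎

*Proof of Corollary 2.9.* By the two theorems and (C.1), $\limsup_{t\to\infty}\mathcal W(\mathrm{Law}\,u^m(t),\nu^0)$ is at most $C\sqrt m$, or $Cm$ under (2.1), for every datum. Test with a bounded 1-Lipschitz function. Then either average in time, or integrate against the invariant measure and use dominated convergence. Truncation extends the resulting bound to all 1-Lipschitz functions. ∎

### 4.2. Proof of Proposition 4.1

Write $B=b(u)-b(y)$. By (2.3) and (3.8), $z'+m\bar v'=B-g$.

*Case I.* Let
$$\Psi=\tfrac12\|z\|^2+m\langle z,\bar v\rangle+2m\big(\bar{\mathcal E}-F(y)\big).$$
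We have
$$\big(\tfrac12\|z\|^2+m\langle z,\bar v\rangle\big)'=\langle B-g,z\rangle+m\langle\bar v-\omega,\bar v\rangle,$$
$$\big(\bar{\mathcal E}-F(y)\big)'\preceq-\|\bar v\|^2-\langle B,\eta\rangle+\langle b(y),\omega\rangle .$$
Apply (3.3) with $h=2m\eta$. By (3.9) and (3.10), this gives $2m|\langle B,\eta\rangle|\le\frac{c_0}2D+m\xi$. Using (3.1), we obtain
$$\Psi'\preceq-\tfrac{c_0}2D-\tfrac m2\|\bar v\|^2+Cm\|b(y)\|^2+m\xi .$$
By (2.2), (3.2) and (3.10),
$$\tfrac18\|z\|^2+\tfrac13m^2\|\bar v\|^2+2mF(u)-m\xi\le\Psi\le C(D+m^2\|\bar v\|^2)+m\xi .$$
Also $\Psi(0)=m^2\|v_0\|^2\le2mR$. Now (3.5) and (3.10) yield $\Psi+ID\le m\xi$. Together with (3.9), this proves (4.1).

*Case II.* Consider the relative energy
$$\begin{aligned}\mathcal R&=\tfrac m2\|z'\|^2+F(u)-F(y)+\langle b(y),z\rangle\\&=\bar{\mathcal E}-m\langle\bar v,\omega\rangle+\tfrac m2\|\omega\|^2-F(y)+\langle b(y),z\rangle .\end{aligned}$$
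Write $b'(y)h=-Ah+\varphi'(y)h$. By Lemma 3.3, the last four terms can be differentiated, and the sum of their derivatives is
$$-\langle b(u)-\bar v,\omega\rangle-m\langle z',\omega'\rangle+\langle b(y),y'\rangle+\langle\omega-g,z'\rangle+\langle b'(y)z,y'\rangle .$$
Adding (2.3), we find
$$\mathcal R'\preceq-\|z'\|^2-\langle g+m\omega',z'\rangle-\int\varrho(u,y)\,y' .$$
Next put $\zeta=z+m\omega$. Since $(\zeta+mz')'=B-g$,
$$\big(\tfrac12\|\zeta\|^2+m\langle\zeta,z'\rangle\big)'=\langle B-g,\zeta\rangle+m\langle z',z'+m\omega'\rangle .$$
Thus $\Psi=\frac12\|\zeta\|^2+m\langle\zeta,z'\rangle+2m\mathcal R$ satisfies
$$\Psi'\preceq-c_0D-m\|z'\|^2+m\langle B-g,\omega\rangle-m^2\langle z',\omega'\rangle-2m\langle g,z'\rangle-2m\int\varrho(u,y)\,y' .$$
We estimate the last four terms.

- By (3.3) with $h=m\omega$ and (3.11), $m|\langle B-g,\omega\rangle|\le\varepsilon D+m^2\xi$.
- By Young's inequality, the two middle terms total at most $\frac m2\|z'\|^2+m^3\|\omega'\|^2+CmD$.
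- Since $\|my'\|_{L^p}\le\sqrt m\,\xi$ for all finite $p$, (3.4) bounds the last term by $\varepsilon D+m^2\xi$.

For small $\varepsilon$ and $m$, therefore,
$$\Psi'\preceq-\tfrac{c_0}2D-\tfrac m2\|z'\|^2+m^3\|\omega'\|^2+m^2\xi .$$
By (2.2) and (3.2),
$$c\|z\|^2-m^2\xi\le\Psi\le C(D+m^2\|z'\|^2)+m^2\xi,\qquad\Psi(0)\le CR .$$
Now (3.5) and (3.11) give
$$\Psi+\tfrac m4I\|z'\|^2\le CRe^{-\gamma t}+m^2\xi+Cm^3I\|z'\|^2 .$$
The last term is absorbed on the left, and (4.2) follows. ∎

### 4.3. Proof of Proposition 4.2

Write $x=x_k$ and $\chi=\hat y-x$. Then $\chi(t_{k-1})=0$ and $\chi'=b(y)+g-\kappa^2b(x)$.

*Case I.* Here $\chi=(y-x)+m\eta$. By (3.1), (3.3) with $h=m\eta$, and (4.1),
$$\tfrac12\tfrac d{dt}\|\chi\|^2=-D(x,y)+a\|y-x\|^2+\langle b(y)-b(x),m\eta\rangle+\langle g,\chi\rangle\le C\|\chi\|^2+m\xi .$$
Gronwall's inequality gives the claim.

*Case II.* We expand
$$b(\hat y)-b(y)=m\kappa\,b'(y)\eta+\varrho(\hat y,y),\qquad\|\varrho(\hat y,y)\|\le m\xi .$$
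The linear term is only of size $\sqrt m$. However, $\eta=y'-\omega$, so
$$b'(y)\eta=\tfrac d{dt}b(y)-b'(y)\omega .$$
We therefore introduce the corrector $h=m\kappa^3b(y)$. Using $m\kappa'=\kappa-1$, we obtain
$$\begin{aligned}(\chi+h)'={}&\kappa^2\big(b(\hat y)-b(x)\big)+\kappa^2\big(m\kappa\,b'(y)\omega-\varrho(\hat y,y)\big)\\&+\big(1-\kappa^2-3\kappa^2(1-\kappa)\big)b(y)+g .\end{aligned}$$
Pair this with $\chi+h$. By (3.11), $\|h\|_1+\|h\|_{L^p}\le m\xi$ and $\|\hat y\|_{L^\infty}\le\xi$. The first three terms contribute as follows.

- By (3.1), and (3.3) with base point $\hat y$, the first contributes at most $\kappa^2\big(-\frac12D(x,\hat y)+a\|\chi\|^2+m^2\xi\big)$.
- The second has $H^{-1}$ norm at most $\kappa^2m\xi$, so it contributes at most $\frac12\kappa^2\|\chi\|_1^2+m^2\xi$.
- The third has $H$ norm at most $(1-\kappa)\xi$, so it contributes at most $\frac{1-\kappa}m\big(\|\chi+h\|^2+m^2\xi\big)$.

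Hence
$$\tfrac d{dt}\|\chi+h\|^2\le C\Big(1+\frac{1-\kappa}m\Big)\big(\|\chi+h\|^2+m^2\xi\big)+\|g\|^2 .$$
We have $\int_0^T(1-\kappa)/m\le1$, $\|h\|\le m\xi$ and $\|g\|\le C\|z\|$. Gronwall's inequality and (4.2) finish the proof. ∎

### 4.4. Proof of Proposition 2.10

For $U_0=0$,
$$u^m(t)=\int_0^t\big(1-e^{-(t-r)/m}\big)\big(b(u^m)\,dr+Q\,dw\big).$$
The same formula without the exponential holds for $u^0$. Choose $k$ with $Q^*e_k\ne0$, pair with $e_k$, and take $t=m$. Since $|\langle b(u),e_k\rangle|\le CF(u)$, both drift terms are $O(m)$ in $L^1(\mathbb P)$ by Lemma 3.2.

The stochastic integrals are centered Gaussians with variances $\vartheta m\|Q^*e_k\|^2$ and $m\|Q^*e_k\|^2$, where $\vartheta=\int_0^1(1-e^{-r})^2dr<1$. The test function $|\langle\cdot,e_k\rangle|$ gives the lower bound $c\sqrt m$.

For the second claim, take $\varphi(x)=-x$ and $q_{jk}=\langle Q^*e_j,Q^*e_k\rangle$. The invariant law is centered Gaussian. Write $u_j,v_j$ for the Fourier coefficients, and put $C_{jk}=\mathbb Eu_ju_k$, $E_{jk}=\mathbb Eu_jv_k=-\mathbb Ev_ju_k$ and $K_{jk}=\mathbb Ev_jv_k$. Stationarity gives
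$$2E_{jk}=(\alpha_j-\alpha_k)C_{jk},\qquad2mK_{jk}=(\alpha_j+\alpha_k+2)C_{jk},\qquad2mK_{jk}+m(\alpha_j-\alpha_k)E_{jk}=q_{jk}.$$
Therefore
$$C_{jk}=\frac{q_{jk}}{\alpha_j+\alpha_k+2+\frac m2(\alpha_j-\alpha_k)^2},$$
and the value at $m=0$ is the covariance under $\nu^0$. Choose $Q$ with $q_{jk}\ne0$ for some pair with $\alpha_j\ne\alpha_k$. The variances of $u_j+u_k$ under the two laws then differ by at least $cm$. Testing with $|u_j+u_k|/\sqrt2$ proves the claim. ∎

## 5. Uniform geometric ergodicity

In this section $d\le2$, or $d=3$ and $\lambda\le3$. We couple $U$ with the solution $\tilde U$ of
$$d\tilde u=\tilde v\,dt,\qquad m\,d\tilde v=\big(b(\tilde u)-\tilde v+\alpha_*\Pi(u-\tilde u)\mathbf 1_{t\le\tau}\big)dt+Q\,dw, \tag{5.1}$$
where $\tau$ is a stopping time. Thus $\tilde U$ solves (1.1) with noise $w+\int h\,dt$, where $h=\alpha_*Q^{-1}\Pi(u-\tilde u)\mathbf 1_{t\le\tau}$. Put $Z=U-\tilde U=(z,z')$.

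### 5.1. Separation of solutions

Let $q=3$, except when $d=2$ and $\lambda<5$. In that case choose $q>2$ with $(1-1/q)(\lambda-1)\le2$. In all cases $\|fz\|\le C\|f\|_{L^q}\|z\|_1$.

For a small constant $\varepsilon_0$ and $\lambda>1$, define
$$M=(\varepsilon_0/m)^{1/(\lambda-1)},\qquad\theta(x)=\mathrm{sgn}(x)(|x|-M)_+,$$
$$\Lambda(u)=\big\||\theta(u)|^{\lambda-1}\big\|_{L^q},\qquad G(u)=m^{-1/2}\Lambda(u)\,\mathbf 1\{\Lambda(u)>\varepsilon_0m^{-1/2}\}.$$
If $\lambda=1$, set $\theta=\Lambda=G=0$.

**Lemma 5.1.** *For $t\le\tau$,*
$$|Z(t)|_m\le C|Z(0)|_m\exp\Big(-ct+C\int_0^t\big(G(u)+G(\tilde u)\big)dr\Big).$$

*Proof.* Let $\Psi=\frac12\|z\|^2+m\langle z,z'\rangle+m^2\|z'\|^2+m\|z\|_1^2\asymp|Z|_m^2$. With $\ell=\ell(u,\tilde u)$ and $D=D(u,\tilde u)$, (3.1) gives
$$\Psi'\le-c_0D-m\|z'\|^2+2m\langle az-\alpha_*\Pi z-\ell z,z'\rangle .$$
The terms not involving $\ell$ are absorbed for small $m$. By the bound on $\varphi'$, we can write $\ell=\ell_1+\ell_2$ with
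$$0\le\ell_1\le\min(\ell,C\varepsilon_0/m),\qquad\|\ell_2\|_{L^q}\le C(\Lambda(u)+\Lambda(\tilde u)).$$
The term $2m|\langle\ell_1z,z'\rangle|\le C\sqrt{\varepsilon_0}\,(D+m\|z'\|^2)$ is absorbed.

The contribution of $\ell_2$ is a sum of two terms of the form $Cm\Lambda\|z\|_1\|z'\|$. Each is absorbed if $\Lambda\le\varepsilon_0m^{-1/2}$, and is at most $CG\Psi$ otherwise. Since $\Psi\le C(D+m\|z'\|^2)$, we obtain $\Psi'\le\big(-c+CG(u)+CG(\tilde u)\big)\Psi$. ∎

In the next three statements, $d$ and $\lambda$ are as in Theorem 2.5.

**Lemma 5.2.** *There is a continuous $J_m\asymp1+\|u\|^2+\sqrt m\,\mathcal E$ such that Lemma 3.2 applies to $(\Psi,\zeta)=(J_m,\mathcal E+G)$. Moreover,*
$$G(u)\le Cm^{-1/2}F(u)\,\mathbf 1\{F(u)\ge cm^{-1/2}\}. \tag{5.2}$$

*Proof.* Write $\theta=\theta(u)$ and $D_\theta=\|\theta\|_1^2+\|\theta\|_{L^{\lambda+1}}^{\lambda+1}\le CF(u)$. We claim that $\Lambda\le C(1+D_\theta)$.

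For $d=3$ this follows from $H^1\subset L^6$ and $\lambda\le3$. For $d=2$, put $p=q(\lambda-1)$. If $p\le\lambda+1$, use Hölder's inequality. Otherwise, the Gagliardo–Nirenberg inequality gives
$$\Lambda^q\le C\|\theta\|_{L^{\lambda+1}}^{\lambda+1}\|\theta\|_1^{p-\lambda-1}\le CD_\theta^{(q-1)(\lambda-1)/2},$$
and the last exponent is at most $q$.

It follows that $D_\theta\ge cm^{-1/2}$ wherever $G>0$. This proves (5.2), and also
$$G\le C\min(\mathcal E,m^{-1/2})\,D_\theta. \tag{5.3}$$

Now define
$$\mathcal G=2m\mathcal E+m\langle\theta,v\rangle+\tfrac12\|\theta\|^2 .$$
We have $\|\theta\|^2\le M^{1-\lambda}\int|u|^{\lambda+1}\le Cm\mathcal E$, so $\mathcal G\asymp m\mathcal E$ by (2.2). Since $M$ is large, $\varphi(u)\theta(u)\le-c|\theta(u)|^{\lambda+1}$. Also $\theta'\in\{0,1\}$ and $\theta\theta'=\theta$. Hence (3.7), which is now an identity, and the product rule give
$$\begin{aligned}d\mathcal G&=\Big(\mathrm{Tr}\,QQ^*-2m\|v\|^2+m\!\int\theta'(u)v^2+\langle b(u),\theta\rangle\Big)dt+dN_1\\&\le(C-cD_\theta)\,dt+dN_1 .\end{aligned}$$
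Here $dN_1=\langle2mv+\theta,Q\,dw\rangle$, so $d\langle N_1\rangle\le Cm\mathcal E\,dt$.

Let $j(x)=(1+x^2/m)^{1/2}$. Then $j'(\mathcal G)\asymp\min(\mathcal E,m^{-1/2})$ and $0\le j''\le1/m$. Itô's formula and (5.3) give
$$d\,j(\mathcal G)\le(C\mathcal E-cG)\,dt+dN_2,\qquad d\langle N_2\rangle\le C\mathcal E\,dt .$$
Set $J_m=j(\mathcal G)+C_1V_m$. For $C_1$ large, the dissipation of $V_m$ absorbs the term $C\mathcal E$. Finally, $J_m\le C\mathcal E$. ∎

The bound (3.6) for $\int_0^TG$ grows exponentially in $T$ and could overwhelm the decay in Lemma 5.1. Proposition 4.1 removes this growth. Let $\tau_L=\inf\{t:\mathcal E(U(t))\le L\}$. By Lemma 3.2,
$$\mathbb P(\tau_L>1)\le C(1+V_m(U_0))/L. \tag{5.4}$$

**Lemma 5.3.** *There are $\beta_1,C>0$ with the following property. For every $T\ge1$ there is $m_T>0$ such that*
$$\mathbb E\exp\Big(\beta\int_0^TG(u)\,dt\Big)\le Ce^{C\beta J_m(U_0)}\qquad\text{for }m\le m_T,\ 0<\beta\le\beta_1,\ U_0\in\mathcal H^1 .$$

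*Proof.* By (3.6), for a suitable $\beta_1$,
$$\mathbb E\exp\Big(\beta\int_0^tG\Big)\le e^{C\beta(J_m(U_0)+t)},\qquad\beta\le4\beta_1. \tag{5.5}$$
This settles the case $J_m(U_0)\ge T$.

Suppose that $J_m(U_0)\le T$. By Cauchy–Schwarz and (5.5) with $t=1$, it suffices to show that $\mathbb E\exp(2\beta_1\int_1^TG)\le2$ for small $m$. By (5.5), this random variable is bounded in $L^2$ uniformly in $m$ and $U_0$. It is therefore enough that $\int_1^TG\to0$ in probability as $m\to0$, uniformly in $U_0$.

Restart the solution at $\tau_L$ and use the comparison process of Case I, so that $R\le1+L$. By (5.2) and (3.2), distinguishing $D(u,y)\ge F(y)$ from $D(u,y)<F(y)$,
$$G(u)\le Cm^{-1/2}D(u,y)+C\sqrt m\,F(y)^3 .$$
Then (4.1) and (3.10) give $\mathbb E\int_{\tau_L}^{\tau_L+T}G\le C_{L,T}\sqrt m$. Since $\mathbb P(\tau_L>1)\le CT/L$, we conclude by letting $m\to0$ and then $L\to\infty$. ∎

### 5.2. Proof of Theorem 2.5

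**Proposition 5.4.** *The constants $\alpha\in(0,\frac12]$, $\beta$, $N\ge2$, $K_0$ and $T$ can be chosen, independently of small $m$, so that:*

1. *$P^m_T\mathcal V\le\frac18\mathcal V+K_0$;*
2. *$\mathcal W_{\mathsf d}(P^m_T(U_0,\cdot),P^m_T(\tilde U_0,\cdot))\le\frac12\mathsf d(U_0,\tilde U_0)$ whenever $\mathsf d(U_0,\tilde U_0)<1$;*
3. *$\mathcal W_{\mathsf d}(P^m_T(U_0,\cdot),P^m_T(\tilde U_0,\cdot))\le\frac12$ whenever $\mathcal V(U_0),\mathcal V(\tilde U_0)\le4K_0$.*

*Proof of Theorem 2.5.* We have $|U-\tilde U|_m\le C\tilde{\mathsf d}$. Indeed, $|U-\tilde U|_m\le\mathsf d^{1/\alpha}\le\sqrt{\mathsf d}$ when $\mathsf d<1$, and $|U|_m^2\le C\mathcal V(U)$ always. Also $P^m_t\mathcal V\le C\mathcal V$ by (3.6). Proposition B.2 now gives (2.5), the existence and uniqueness of $\nu^m$, the bound $\nu^m(\mathcal V)\le C$, and
$$\mathcal W_m(P^m_t(U,\cdot),\nu^m)\le C\,\mathcal V(U)^{1/2}e^{-ct}. \tag{5.6}$$

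For $t\le4$, (2.4) follows from Lemma 3.2. For $t>4$, take $L=e^{\gamma t/2}$. On $\{\tau_L\le1\}$ we have $J_m(U(\tau_L))\le CL$, so $P^m_{t/2}\mathcal V(U(\tau_L))\le C$ by (3.6). Applying (5.6) over the remaining time, which is at least $t/2-1$, bounds the contribution of this event by $Ce^{-ct}$.

By Cauchy–Schwarz, (5.4) and Lemma 3.2, the event $\{\tau_L>1\}$ contributes at most $C(1+V_m(U_0))L^{-1/2}$. This proves (2.4). ∎

*Proof of Proposition 5.4.* 1. Fix $\beta$ so small that (3.6) holds for $J_m$ with $8\beta$. For all large $T$,
$$P^m_T\mathcal V\le C\mathcal V^{1/2}\le\tfrac18\mathcal V+K_0,$$
with $K_0$ independent of $T$.

2. We first work at a large time $T_1$. Put $r=|Z(0)|_m$ and $\rho=r^\alpha\mathcal V(U_0)\mathcal V(\tilde U_0)$, and suppose that $0<N\rho<1$. Use (5.1) with
$$\tau=\inf\{t:|Z(t)|_m\ge r^{1/2}\}.$$
Then $\int_0^{T_1}\|h\|^2\le CT_1r$, which is at most 1 when $N$ is large in terms of $\alpha$ and $T_1$. Let
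$$\Xi=\exp\Big(C\alpha\int_0^{T_1}\big(G(u)+G(\tilde u)\big)dt\Big),$$
with $C$ from Lemma 5.1. Fix $\alpha$ small compared with $\beta$ and $\beta_1$. Lemma 5.3, (3.6), Lemma B.1 and Cauchy–Schwarz give, for $m\le m_{T_1}$,
$$\mathbb E\,\Xi^2+\mathbb E\big[\mathcal V(U(T_1))^2\mathcal V(\tilde U(T_1))^2\big]\le C\,\mathcal V(U_0)\mathcal V(\tilde U_0),$$
with $C$ independent of $T_1$ and $N$.

On $\{\tau\le T_1\}$, Lemma 5.1 gives $1\le Cr^\alpha\Xi^2$. Hence $\mathbb P(\tau\le T_1)\le C\rho$. On the complement, $|Z(T_1)|_m^\alpha\le Cr^\alpha e^{-c\alpha T_1}\Xi$. Therefore
$$\mathbb E\,\mathsf d(U(T_1),\tilde U(T_1))\le C\rho+CNe^{-c\alpha T_1}\rho .$$
By Lemma B.1, replacing the law of $\tilde U(T_1)$ by $P^m_{T_1}(\tilde U_0,\cdot)$ costs at most $C\sqrt{T_1r}\le C\sqrt{T_1}\,\rho$. The total is at most
$$C\big(e^{-c\alpha T_1}+\sqrt{T_1}/N\big)N\rho .$$
Choosing $T_1$ and then $N$ large proves part 2 at time $T_1$.

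Since $\mathsf d\le1$, the kernel $P^m_{T_1}$ never increases $\mathcal W_{\mathsf d}$. Part 2 therefore holds at every multiple $T$ of $T_1$, with the same $N$.

3. We have
$$|U-\tilde U|_m\le\|u-\tilde u\|+C\sqrt m\,\big(\mathcal E(U)+\mathcal E(\tilde U)\big)^{1/2}.$$
Take two data of energy at most $L$ and two times $t,t'\ge T-1$. By Theorem 2.8, (C.1) and (4.1), the corresponding laws are within $C_L(\sqrt m+e^{-cT})$ of each other in $\mathcal W_m$.

For data in $\{\mathcal V\le4K_0\}$, use (5.4) and the strong Markov property at $\tau_L$. We obtain a coupling $(U_T,\tilde U_T)$ of the laws at time $T$ with
$$\mathbb E\big[1\wedge|U_T-\tilde U_T|_m\big]\le\varepsilon:=C/L+C_L(\sqrt m+e^{-cT}).$$
By part 1, $\mathcal V$ has mean at most $2K_0$ under both marginals. For $\varepsilon<1$, Markov's inequality gives
$$\mathbb E\,\mathsf d(U_T,\tilde U_T)\le\sqrt\varepsilon+\tfrac18+N(32K_0)^2\varepsilon^{\alpha/2}.$$
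This is at most $\frac12$ if we choose $L$ large, then $T\in T_1\mathbb N$ large, and then $m_0$ small. ∎

### 5.3. Proof of Proposition 2.6

For each noise path, the solution map is sequentially weakly continuous on $\mathcal H^1$. This follows from the pathwise energy bound, the compact embeddings $H^1\subset L^p$, and uniqueness. By Lemma 3.2, the time averages of $\mathbb E\,\mathcal E(U(t))$ are bounded. These two properties give an invariant measure, by the Krylov–Bogoliubov theorem for the weak topology [12].

Let $\nu$ be invariant. Integrate the bound on $\mathbb E[\mathcal E(U(t))^p\wedge n]$ from (4.1) against $\nu$, and let $t\to\infty$ and then $n\to\infty$. This gives $\nu(\mathcal E^p)\le C_p$ for every $p$. Since $d\le2$, we have $G\le C\sqrt m\,\Lambda^3\le C\sqrt m\,\mathcal E^K$. Hence $\nu(G)\le C\sqrt m$, and the maximal ergodic theorem gives, for the stationary solution,
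$$\mathbb P\Big(\sup_{t>0}\frac1t\int_0^tG(u)\,dr>\varepsilon\Big)\le\frac{C\sqrt m}\varepsilon. \tag{5.7}$$

Let $\nu,\tilde\nu$ be ergodic, and start (5.1) from $\nu\otimes\tilde\nu$. There is $L$, independent of $m$, such that $|Z(0)|_m\le L$ with probability at least $3/4$. Let $\tau$ be the first time at which $\int_0^t\|h\|^2=C_2L^2$, where $C_2$ is a large constant.

By Lemma B.1, (5.7) holds for $\tilde u$ with right side $C_L(\sqrt m/\varepsilon)^{1/2}$. Fix $\varepsilon$ small and then $m_0$ small. By Lemma 5.1, with probability at least $1/2$,
$$|Z(t)|_m\le CLe^{-ct/2}\qquad\text{for all }t\le\tau .$$
On this event $\int_0^\tau\|h\|^2<C_2L^2$, so $\tau=\infty$ and $Z(t)\to0$.

Let $f$ be bounded and Lipschitz. By Birkhoff's theorem and absolute continuity, the time averages of $f(U)$ and $f(\tilde U)$ converge almost surely to $\nu(f)$ and $\tilde\nu(f)$. These limits agree on an event of positive probability, so $\nu=\tilde\nu$. Ergodic decomposition completes the proof. ∎

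## Appendix A. Existence of energy solutions

**Proposition A.1.** *For $m\le m_0$ and $U_0\in X\times H$, an energy solution exists.*

*Proof.* Let $P_n$ be the projection onto $\mathrm{span}(e_1,\dots,e_n)$. The eigenfunctions span a dense subspace of $X$, so we can choose $u_n(0)\in P_nH$ converging to $u_0$ in $X$. Solve
$$u_n'=\bar v_n+P_n\eta,\qquad m\bar v_n'+\bar v_n=P_nb(u_n),\qquad\bar v_n(0)=P_nv_0 .$$
Then
$$\bar{\mathcal E}_n'=-\|\bar v_n\|^2-\langle b(u_n),P_n\eta\rangle\le C\|\eta\|_s\bar{\mathcal E}_n .$$
Thus the energies are pathwise locally bounded, uniformly in $n$, and $(u_n,\bar v_n)$ is tight in $C([0,\infty);H\times H^{-s})$. Apply Skorokhod's theorem jointly with the noise. Along a subsequence we obtain a weakly continuous limit solving the two equations in (2.3). Independence of future noise increments from the past is preserved in the limit.

It remains to prove the energy inequality. Put $\mathcal K=m\langle u,\bar v\rangle+\frac12\|u\|^2$. The product rule gives, for the limit,
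$$\mathcal K'=m\|\bar v\|^2+\langle b(u),u\rangle+\langle m\bar v+u,\eta\rangle. \tag{A.1}$$
The same identity, with $P_n\eta$, holds for the approximations. Write the integral identity for $e^{\gamma t}(2m\bar{\mathcal E}_n+\mathcal K_n)$, where $\gamma\in[0,1]$. Every term of its integrand passes to the limit, except
$$-(m-\gamma m^2)\|\bar v_n\|^2-(1-\gamma m)\|u_n\|_1^2+\int\big(2\gamma m\Phi(u_n)+u_n\varphi(u_n)\big).$$
For small $m$, the last integrand is bounded above. The time integral of this expression is therefore upper semicontinuous, by weak convergence and Fatou's lemma. The left side of the identity is lower semicontinuous. Passing to the limit and subtracting (A.1) gives the inequality in (2.3). ∎

## Appendix B. Coupling tools

**Lemma B.1.** *Let $h$ be progressively measurable with $\int_0^T\|h\|^2dt\le\delta^2$ almost surely, where $T\le\infty$. Put $\tilde w=w+\int h\,dt$. For every nonnegative functional $f$ of the noise and the initial data,*
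$$\mathbb Ef(\tilde w)\le e^{\delta^2/2}\big(\mathbb Ef(w)^2\big)^{1/2}.$$
*The total variation distance between the laws of $\tilde w$ and $w$ is at most $\min(\delta,1-\frac12e^{-\delta^2/2})$.*

*Proof.* Let $\mathsf M=\exp(-\int\langle h,dw\rangle-\frac12\int\|h\|^2)$. By Girsanov's theorem, $\tilde w$ is a Wiener process under $\mathsf M\,d\mathbb P$. Moreover,
$$\mathbb E\mathsf M^2\le e^{\delta^2},\qquad\mathbb E\mathsf M^{-1}\le e^{\delta^2},\qquad\mathbb E[-\log\mathsf M]\le\delta^2/2. \tag{B.1}$$
The first claim follows from Cauchy–Schwarz. The second follows from the Pinsker and Bretagnolle–Huber inequalities [15, Section 2.4]. ∎

For a cost bounded by 1, gluing with a maximal coupling shows that changing one marginal costs at most the total variation distance.

The next statement is the weak Harris theorem [8, Theorem 4.8]. We recall its proof because we need the dependence of the constants.

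**Proposition B.2.** *Let $P_t$ be a Feller semigroup on a separable Hilbert space with norm $|\cdot|$. Let $\mathcal V\ge0$ and a symmetric cost $\mathsf d\le1$ be continuous, and put $\tilde{\mathsf d}^{\,2}=\mathsf d\cdot(1+\mathcal V(x)+\mathcal V(y))$. Assume that $|x-y|\le C\tilde{\mathsf d}$ and $P_t\mathcal V\le C(1+\mathcal V)$. Assume also that the three properties of Proposition 5.4 hold at some time $T$, with $1-\varepsilon$ allowed in place of $\frac12$ in the third. Then:*

- *$P_{T^*}$ halves $\mathcal W_{\tilde{\mathsf d}}$ for some $T^*$;*
- *there is a unique invariant probability measure $\nu$, and $\nu(\mathcal V)\le2K_0$;*
- *$\mathcal W_{|\cdot|}(P_t(x,\cdot),\nu)\le C(1+\mathcal V(x))^{1/2}e^{-ct}$.*

*All constants depend only on those in the hypotheses.*

*Proof.* Put $\Sigma=\mathcal V(x)+\mathcal V(y)$ and $\mathsf d_\rho^2=\mathsf d\cdot(1+\rho\Sigma)$. By Cauchy–Schwarz,
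$$\mathcal W_{\mathsf d_\rho}(P_T(x,\cdot),P_T(y,\cdot))^2\le\mathcal W_{\mathsf d}(P_T(x,\cdot),P_T(y,\cdot))\,\big(1+2\rho K_0+\rho\Sigma/8\big).$$
The ratio of the right side to $\mathsf d_\rho(x,y)^2$ is at most

- $\frac12(1+2\rho K_0)$ if $\mathsf d<1$;
- $(1-\varepsilon)(1+2\rho K_0)$ if $\mathsf d=1$ and $\Sigma\le4K_0$;
- $(1+\frac52\rho K_0)/(1+4\rho K_0)$ otherwise.

For small $\rho$, all three numbers are less than 1. Iterating and using $\mathsf d_\rho\asymp\tilde{\mathsf d}$ gives the contraction.

It follows that $P_{nT}(x,\cdot)$ is Cauchy in $\mathcal W_{|\cdot|}$, with a limit $\nu$ independent of $x$. By the Feller property, $\nu$ is the unique invariant measure of $P_T$. Each $P_t^*\nu$ is $P_T$-invariant and so equals $\nu$. Fatou's lemma bounds $\nu(\mathcal V)$, and the contraction gives the rate. ∎

## Appendix C. Estimates on (1.2)

Mixing for (1.2) is classical; see [5] and [13, Appendix B]. We need the following Lipschitz form, for all $d$ and $\lambda$.

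**Proposition C.1.** *$P^0_t$ has a unique invariant probability measure $\nu^0$. For every 1-Lipschitz $f:H\to\mathbb R$,*
$$|P^0_tf(x)-\nu^0(f)|\le C(1+\|x\|)e^{-ct}, \tag{C.1}$$
$$|P^0_tf(x)-P^0_tf(x')|\le C(1+\|x\|+\|x'\|)\,\|x-x'\|\,e^{-ct}. \tag{C.2}$$

*Proof.* Let $u^0$ start at $x$. Let $\tilde u$ start at $x'$ and solve (1.2) with the additional drift $\alpha_*\Pi(u^0-\tilde u)$. Put $r=\|x-x'\|$. By (3.1),
$$\|u^0(t)-\tilde u(t)\|\le re^{-ct}.$$
The corresponding shift of the noise satisfies $\|h(t)\|\le Cre^{-ct}$. For $\mathsf d=1\wedge N\|x-x'\|$, Lemma B.1 gives
$$\mathcal W_{\mathsf d}(P^0_T(x,\cdot),P^0_T(x',\cdot))\le Nre^{-cT}+\min\big(Cr,\,1-\tfrac12e^{-Cr^2}\big).$$
Take $\mathcal V=\|x\|^2$, and choose $N$ and then $T$ large. With Lemma 3.2, this verifies the hypotheses of Proposition B.2 and proves (C.1).

For $r\ge1$, (C.2) follows from (C.1). Let $r<1$, and assume without loss of generality that $\nu^0(f)=0$. Put $t_k=k\wedge t$, and let $\mathsf M_k$ be the Girsanov density of $h$ on $[t_{k-1},t_k]$. Then
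$$\mathbb Ef(\tilde u(t))-P^0_tf(x')=\sum_k\mathbb E\big[(1-\mathsf M_k)\,P^0_{t-t_k}f(\tilde u(t_k))\big].$$
By (B.1), $\mathbb E(1-\mathsf M_k)^2\le Cr^2e^{-2ct_k}$. By (C.1) and Lemma 3.2, each summand is therefore at most $Cr(1+\|x\|)e^{-ct}$ in absolute value. There are at most $1+t$ summands, and $|P^0_tf(x)-\mathbb Ef(\tilde u(t))|\le re^{-ct}$. Decreasing $c$ gives (C.2). ∎

## References

[1] C.-E. Bréhier and Z. Lei, *Strong and weak rates of convergence in the Smoluchowski–Kramers approximation for stochastic partial differential equations*, arXiv:2604.14752.

[2] H. Brézis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[3] O. Butkovsky, A. Kulik and M. Scheutzow, *Generalized couplings and ergodic rates for SPDEs and other Markov models*, Ann. Appl. Probab. 30 (2020).

[4] S. Cerrai and M. Freidlin, *On the Smoluchowski–Kramers approximation for a system with an infinite number of degrees of freedom*, Probab. Theory Related Fields 135 (2006).

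[5] S. Cerrai and N. Glatt-Holtz, *On the convergence of stationary solutions in the Smoluchowski–Kramers approximation of infinite dimensional systems*, J. Funct. Anal. 278 (2020).

[6] S. Cerrai and M. Xie, *On the small-mass limit for stationary solutions of stochastic wave equations with state dependent friction*, arXiv:2309.01549.

[7] N. Glatt-Holtz, J. Mattingly and G. Richards, *On unique ergodicity in nonlinear stochastic partial differential equations*, J. Stat. Phys. 166 (2017).

[8] M. Hairer, J. Mattingly and M. Scheutzow, *Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations*, Probab. Theory Related Fields 149 (2011).

[9] R. Liu and K. Lu, *Spectral gap for the three-dimensional damped cubic wave equation with degenerate noise*, arXiv:2608.28459.

[10] S. Liu, W. Liu and L. Xu, *Long term convergence rate of Smoluchowski–Kramers approximation by Stein's method*, arXiv:2602.00875.

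[11] D. Martirosyan, *Exponential mixing for the white-forced damped nonlinear wave equation*, Evol. Equ. Control Theory 3 (2014).

[12] B. Maslowski and J. Seidler, *On sequentially weakly Feller solutions to SPDE's*, Rend. Lincei Mat. Appl. 10 (1999).

[13] H. D. Nguyen, *The small mass limit for long time statistics of a stochastic nonlinear damped wave equation*, J. Differential Equations 371 (2023); arXiv:2208.13287. Theorem numbers refer to the arXiv version.

[14] M. Struwe, *On uniqueness and stability for supercritical nonlinear wave and Schrödinger equations*, Int. Math. Res. Not. (2006).

[15] A. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.

[16] S. Zelik, *Asymptotic regularity of solutions of singularly perturbed damped wave equations with supercritical nonlinearities*, Discrete Contin. Dyn. Syst. 11 (2004).
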